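\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\B{\mathbb B}
\newcommand\Sp{\mathbb S}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\tr{{\rm tr}\,}
\newcommand\qed{\hfill $\square$}
\newcommand\scal[2]{\langle #1, #2 \rangle}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}
\let\phi=\varphi

\title{\bf Littlewood's subordination principle and the Nevanlinna counting function in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We show that a holomorphic map into a strongly pseudoconvex domain induces a
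bounded composition operator on the Hardy spaces if and only if it satisfies Littlewood's inequality, up to a
constant, for all plurisubharmonic functions. This holds if and only if it preserves the Nevanlinna class, and if
and only if it preserves the Blaschke condition. In the ball, complex hyperplanes suffice to test these
properties. Their counting function gives, in every dimension, Shapiro's compactness criterion, the essential norm
up to constants, the Luecking--Zhu criterion for all the Schatten classes, and a criterion for closed range.}

\section{Introduction}

In the unit disk, a composition operator $C_\phi \colon f \mapsto f \circ \phi$ is governed by the value
distribution of its symbol. Littlewood's inequality for the Nevanlinna counting function $N_\phi$ makes $C_\phi$
bounded on the Hardy spaces and on the Nevanlinna class. The same function describes the essential norm
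(J.~Shapiro, \cite{Shap}), membership in the Schatten classes (D.~Luecking and K.~Zhu, \cite{LZ}) and closedness
of the range (N.~Zorboska, \cite{Zor}). P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza proved in
\cite{LLQR-N} that $N_\phi$ is equivalent to the Carleson function of $\phi$, and they used this in \cite{LLQR} to
revisit the last two questions.

In the ball of $\C^n$, $n \geq 2$, Littlewood's principle fails, even for polynomial symbols (\cite{CSW},
\cite{CoM}). The general criteria known there are in terms of Carleson measures (\cite{Mac}, \cite{Choe},
\cite{PP}). Counting functions were introduced in this setting by E.~Poletsky and M.~Stessin (\cite{PS}). They
obtained necessary conditions and sufficient conditions, and showed that these agree when the target is the disk
(for that case, see also \cite{AD}). Our aim is to characterize the operators by value distribution when the
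target has any dimension. The main outcome is that boundedness on $H^2$ is the \emph{only} obstruction to
Littlewood's principle: as soon as it holds, the whole principle holds, up to a constant. The paper is organized
as follows.
\smallskip

In Section~\ref{domination}, we prove the basic inequality. In the ball, the counting function of any
hypersurface, and more generally of any plurisubharmonic function, is dominated by an average of counting
functions of hyperplanes. This replaces Stanton's formula.
\smallskip

In Section~\ref{Littlewood}, we deduce that $C_\phi$ is bounded on $H^p$ if and only if $\phi$ satisfies
Littlewood's inequality for hyperplanes, or for all hypersurfaces, or for all plurisubharmonic functions. It is
also equivalent to ask that $\phi$ preserve the Nevanlinna class, or the Blaschke condition, or that $C_\phi$
extend to a positive operator on $L^1$. In the disk, this extension is the one studied by D.~Sarason (\cite{Sar}).
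\smallskip

In Section~\ref{Schatten}, we extend to the ball the theorems of Shapiro and of Luecking and Zhu. Unlike in
dimension one, we obtain the essential norm only up to constants depending on $n$. In Section~\ref{closed}, we
characterize the operators which are bounded below.
\smallskip

Finally, in Section~\ref{spc}, we prove the statements which make sense without hyperplanes for all smoothly
bounded strongly pseudoconvex domains: boundedness on $H^p$, Littlewood's inequality, preservation of the
Nevanlinna class and preservation of the Blaschke condition are equivalent there too.

\section{Notation}

We write $\B$ for the unit ball of $\C^n$, $\Sp$ for its boundary, $\sigma$ and $v$ for the normalized surface and
volume measures, and $d\lambda = (1 - |z|^2)^{-n-1} dv$ for the invariant measure. The normalized area measure of
the disk $\D$ is $A$. The sign $\lesssim$ means $\leq$ up to a constant. Unless the context shows otherwise, this
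constant depends only on $n$ and on fixed radii and exponents.

Let $\alpha_z$ be the involutive automorphism of $\B$ exchanging $0$ and $z$ (see \cite{Rudin}, Chapter~2). The
pseudo-hyperbolic distance $d(z, w) = |\alpha_z (w)|$ satisfies:
\begin{equation}\label{distance}
1 - d(z, w)^2 = \frac{(1 - |z|^2)(1 - |w|^2)}{|1 - \scal{z}{w}|^2}\,, \qquad
d(z, w) \leq \frac{d(z, y) + d(y, w)}{1 + d(z, y)\, d(y, w)} \,.
\end{equation}
Its open balls are denoted by $B(z, r)$. For $r < 1$ fixed and $w \in B(z, r)$, one has $1 - |w| \approx 1 - |z|$,
and $|1 - \scal{x}{w}| \approx |1 - \scal{x}{z}|$ for all $x \in \overline\B$. The normalized reproducing kernel of
$H^2 (\B)$ is $k_w (z) = (1 - |w|^2)^{n/2} (1 - \scal{z}{w})^{-n}$.

The Levi form of $u$ is $Lu (z; \xi) = \sum u_{j \bar k} (z)\, \xi_j \bar\xi_k$, and
\[
\beta (z; \xi) = \frac{|\xi|^2}{1 - |z|^2} + \frac{|\scal{\xi}{z}|^2}{(1 - |z|^2)^2}
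\]
is the Bergman metric, which is invariant under automorphisms. So is the Laplacian
$\widetilde\Delta u = 4 (1 - |z|^2) \sum (\delta_{jk} - z_j \bar z_k)\, u_{j \bar k}$. If $u$ is plurisubharmonic
(psh for short), $d\nu_u = \widetilde\Delta u\, d\lambda$ is a positive measure. On $B(0, 3/4)$ it is comparable to
the Riesz measure $\Delta u$.
\smallskip

Up to Section~\ref{closed}, a \emph{symbol} is a holomorphic map $\phi \colon \B' \to \B$ with $\phi (0) = 0$,
where $\B'$ is a unit ball of any dimension. The normalization is harmless, since automorphisms act isomorphically
on $H^p$. The sphere of $\B'$ is $\Sp'$, and its measure is again written $\sigma$. The pull-back measure $m_\phi$,
on $\overline\B$, is the image of $\sigma$ by the boundary function $\phi^\ast$.

For $u$ psh on $\B$ with $u(0) > -\infty$, we set:
\begin{equation}
N_\phi (u) = \lim_{r \uparrow 1} \int_{\Sp'} u \big(\phi (r\zeta)\big)\, d\sigma (\zeta) - u(0) \in [0, \infty] \,.
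\end{equation}
When $\phi$ is the identity of $\B$, we simply write $N(u)$. The invariant Green formula (\cite{Stoll},
Chapter~6) says that $N(u) = c_n \int g\, d\nu_u$, where $g(z) = \int_{|z|}^1 (1 - t^2)^{n-1} t^{1 - 2n}\, dt$.
Hence:
\begin{equation}\label{Green}
\int_\B (1 - |z|^2)^n \, d\nu_u (z) \lesssim N(u) \,.
\end{equation}

All divisors are effective. A divisor $V$ of $\B$ is the zero divisor of some holomorphic function $f$. If
$0 \notin V$, we set $N_\phi (V) = N_\phi (\log |f|)$ and $N(V) = N(\log |f|)$. By Jensen's formula, with
multiplicities counted:
\begin{equation}\label{counting}
N_\phi (V) = \int_{\Sp'} \ \sum_{x \in \D,\ \phi (x \zeta) \in V} \log \frac{1}{|x|} \ d\sigma (\zeta) \,.
\end{equation}
The divisor $V$ satisfies the \emph{Blaschke condition} $\int_V (1 - |z|) < \infty$ if and only if $N(V) < \infty$.
Its pull-back $\phi^{-1} (V)$, the divisor of $f \circ \phi$, satisfies it if and only if $N_\phi (V) < \infty$.

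For $w \in \B \setminus \{0\}$, let $H_w = \{z \,;\ \scal{z}{w} = |w|^2\}$ be the complex hyperplane through $w$
orthogonal to $w$. The \emph{Nevanlinna counting function} of $\phi$ is:
\[
N_\phi (w) = N_\phi (H_w) \,.
\]
For self-maps of $\D$, this is the usual one. For the identity, \eqref{counting} gives:
\[
N(w) = \int_{|w|}^1 (1 - t^2)^{n-1}\, \frac{dt}{t} \,,
\]
which is $\approx (1 - |w|^2)^n$ for $|w| \geq 1/2$ and $\approx \log (1/|w|)$ for $|w| \leq 1/2$. We put:
\[
\tau_\phi (w) = N_\phi (w) / N(w) \,.
\]
If $w = s\eta$ with $\eta \in \Sp$, then $H_w$ is the divisor of $(s - \scal{z}{\eta})/(1 - \bar s \scal{z}{\eta})$,
a function bounded by $1$. Therefore:
\begin{equation}\label{scalar}
N_\phi (w) \leq \log (1/|w|) \,.
\end{equation}
In particular, $\tau_\phi$ is bounded on $\{0 < |w| \leq r\}$ for each $r < 1$.

\section{Domination by hyperplanes}\label{domination}

In the disk, Stanton's formula expresses $N_\phi (u)$ as the integral of $N_\phi (w)$ against $\Delta u$. It rests
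on the fact that a subharmonic function is a superposition of functions $\log |z - w|$, up to a harmonic term. In
higher dimension, a psh function is in general not a superposition of potentials of hyperplanes. An inequality
survives nevertheless.

From now on, $R = 24/25$. By \eqref{distance}:
\begin{equation}\label{R}
d(z, w) \leq 1/\sqrt 2 \quad \Longrightarrow \quad B(z, 3/4) \subseteq B(w, R) \,.
\end{equation}
We set:
\[
N_\phi^\sharp (y) = \int_{B(y, R)} N_\phi (w)\, \frac{d\lambda (w)}{|w|^{2n - 2}} \,, \qquad
e(u) = \int_\Sp u(\zeta/4)\, d\sigma (\zeta) - u(0) \,.
\]
Note that $0 \leq e(u) \leq N(u)$.

\begin{theorem}\label{th domination}
There is a constant $C$, depending only on $n$, such that, for every symbol $\phi$ and every psh function $u$ on
$\B$ with $u(0) > -\infty$:
\[
N_\phi (u) \leq e(u) + C \int_\B N_\phi^\sharp \, d\nu_u \,.
\]
\end{theorem}

\begin{corollary}\label{cor domination}
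Let $\tau_\phi^\ast (y) = \sup_{B(y, R)} \tau_\phi$. Then:
\begin{equation}\label{sharp}
N_\phi^\sharp (y) \lesssim (1 - |y|^2)^n \, \tau_\phi^\ast (y) \,,
\end{equation}
and consequently:
\begin{equation}\label{main}
N_\phi (u) \leq e(u) + C \int_\B \tau_\phi^\ast (y)\, (1 - |y|^2)^n \, d\nu_u (y) \,.
\end{equation}
\end{corollary}

\noindent{\bf Proof.} The function $N(w)\, |w|^{2 - 2n}$ is integrable near $0$, and it is
$\approx (1 - |w|^2)^n$ for $|w| \geq 1/2$. Moreover, $\lambda \big(B(y, R)\big)$ does not depend on $y$. \qed
\medskip

The theorem rests on two lemmas. The first one is a one-sided Crofton formula, and deals with smooth functions.

\begin{lemma}\label{Crofton}
Let $F$ be a real $C^2$ function on $\B$, and let $M \geq 0$ be a locally bounded Borel function. Assume that
$LF (z; \xi) \leq M(w)\, \beta (z; \xi)$ for all $\xi$, whenever $d(z, w) \leq 1/\sqrt 2$. Then, for every symbol
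$\phi$ and every $r < 1$:
\[
\int_{\Sp'} F \big(\phi (r\zeta)\big)\, d\sigma (\zeta) - F(0)
\leq 2^{n+2} \int_\B M(w)\, N_\phi (w)\, \frac{d\lambda (w)}{|w|^{2n - 2}} \,.
\]
\end{lemma}

The second one is a standard estimate for local potentials. We include its proof, because plurisubharmonicity is
essential in it.

\begin{lemma}\label{local}
Let $u \not\equiv -\infty$ be psh on $\B$, and let $m$ be the mass of $\Delta u$ on $B(0, 3/4)$. There is a
pluriharmonic function $h$ on $B(0, 2/3)$ such that $\int_{B(0, 1/2)} |u - h|\, dv \lesssim m$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{th domination}.} We smooth $u$ at the scale of the Bergman metric. As usual
with such regularizations (see \cite{Dem}), plurisubharmonicity may be lost; but we only need an upper bound for
the Levi form.

Let $\chi \geq 0$ be a smooth function of $|x|^2$, supported in $B(0, 1/4)$, with $\int \chi\, d\lambda = 1$. Set:
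\[
\tilde u (z) = \int_\B u \big(\alpha_z (x)\big)\, \chi (x)\, d\lambda (x)
= \int_\B u(y)\, \chi \big(\alpha_z (y)\big)\, d\lambda (y) \,.
\]
By \eqref{distance}, $\tilde u$ is smooth. Since $u \circ \alpha_z$ is subharmonic, $\tilde u \geq u$ and
$\tilde u (0) - u(0) \leq e(u)$. The map $u \mapsto \tilde u$ commutes with automorphisms and fixes pluriharmonic
functions. So, with $h$ given by Lemma~\ref{local}, we have, for $|z| < 1/4$:
\[
\tilde u (z) = h(z) + \int_{B(0, 1/2)} (u - h)(y)\, \chi \big(\alpha_z (y)\big)\, d\lambda (y) \,.
\]
Differentiation under the integral sign gives $L\tilde u (0; \xi) \leq C\, \nu_u \big(B(0, 3/4)\big)\, |\xi|^2$.
By invariance:
\[
L\tilde u (z; \xi) \leq C\, \nu_u \big(B(z, 3/4)\big)\, \beta (z; \xi) \,, \qquad z \in \B \,.
\]
By \eqref{R}, Lemma~\ref{Crofton} applies to $F = \tilde u$ and $M(w) = C\, \nu_u \big(B(w, R)\big)$. Since
$u \leq \tilde u$, we get:
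\[
N_\phi (u) \leq \tilde u (0) - u(0)
+ 2^{n+2} C \int_\B \nu_u \big(B(w, R)\big)\, N_\phi (w)\, \frac{d\lambda (w)}{|w|^{2n - 2}} \,,
\]
and Fubini's theorem ends the proof. \qed
\medskip

\noindent{\bf Proof of Lemma~\ref{Crofton}.} Fix $t$ with $r < t < 1$, and set:
\[
U(z) = \int_\Sp \int_{|s| < t} \log \Big| 1 - \frac{\scal{z}{\eta}}{s} \Big| \,
\frac{M(s\eta)}{(1 - |s|^2)^{n+1}} \, dA(s)\, d\sigma (\eta) \,.
\]
This function is continuous and psh, and $U(0) = 0$. The inner integral is a logarithmic potential, evaluated at
$\scal{z}{\eta}$, minus a constant. Hence, in the sense of distributions on $\{|z| < t\}$:
\begin{equation}\label{Levi U}
LU (z; \xi) = \frac12 \int_\Sp \frac{M(w)}{(1 - |w|^2)^{n+1}} \, |\scal{\xi}{\eta}|^2 \, d\sigma (\eta) \,,
\qquad \text{where } w = \scal{z}{\eta}\, \eta \,.
\end{equation}

Let us bound the right-hand side from below at a given point $z$. Choose unitary coordinates in which
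$z = (|z|, 0, \ldots, 0)$, and write $\xi = (\xi_1, \xi')$. Let $\delta = 1 - |z|^2$ and
$E = \{\eta \in \Sp \,;\ 1 - |\eta_1|^2 \leq \delta\}$. For $\eta \in E$, one has
$1 - |w|^2 = \delta + |z|^2 (1 - |\eta_1|^2) \leq 2\delta$. Since $\scal{z}{w} = |w|^2$, formula~\eqref{distance}
gives:
\[
1 - d(z, w)^2 = \frac{\delta}{1 - |w|^2} \geq \frac12 \,,
\]
so that the hypothesis applies to $z$ and $w$. If $n \geq 2$, the variable $1 - |\eta_1|^2$ has the distribution
$(n - 1) x^{n-2} dx$ on $[0, 1]$. It follows that $\int_E |\eta_1|^2 d\sigma \geq \delta^{n-1}/n$, and that
$\int_E |\eta_j|^2 d\sigma = \delta^n / n$ for $j \geq 2$. The mixed terms vanish by symmetry, and therefore:
\[
\int_E |\scal{\xi}{\eta}|^2 \, d\sigma (\eta) \geq \frac{\delta^{n-1} |\xi_1|^2 + \delta^n |\xi'|^2}{n}
= \frac{\delta^{n+1}}{n} \, \beta (z; \xi) \,.
\]
This is also true for $n = 1$. With \eqref{Levi U}, it shows that $n\, 2^{n+2} U - F$ is psh on $\{|z| < t\}$.

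By Schwarz's lemma, $|\phi (z)| \leq r$ for $|z| \leq r$. The sub-mean value inequality now gives:
\begin{align*}
\int_{\Sp'} F \big(\phi (r\zeta)\big)\, d\sigma (\zeta) - F(0)
& \leq n\, 2^{n+2} \int_{\Sp'} U \big(\phi (r\zeta)\big)\, d\sigma (\zeta) \\
& \leq n\, 2^{n+2} \int_\Sp \int_\D \frac{N_\phi (s\eta)\, M(s\eta)}{(1 - |s|^2)^{n+1}} \, dA(s)\, d\sigma (\eta) \,,
\end{align*}
because $\{z \,;\ \scal{z}{\eta} = s\} = H_{s\eta}$. Finally, the image of $A \otimes \sigma$ by
$(s, \eta) \mapsto s\eta$ is $n^{-1} |w|^{2 - 2n} dv (w)$. \qed
\medskip

\noindent{\bf Proof of Lemma~\ref{local}.} The matrix of measures $(u_{j \bar k})$ is positive, so each of its
entries has total variation at most $m$ on $B(0, 3/4)$. If $m = 0$, we take $h = u$. Assume that $m > 0$.

Let $G$ be the convolution of the fundamental solution of $\Delta$ with the restriction of $\Delta u$ to
$B(0, 3/4)$. Then $\int_\B |G|\, dv \lesssim m$, and $P = u - G$ is harmonic on $B(0, 3/4)$. On $B(0, 2/3)$, the
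harmonic function $P_{j \bar k} = u_{j \bar k} - G_{j \bar k}$ is equal to its convolution with a fixed radial
mollifier of radius $1/12$. Hence this function and each of its derivatives are $O(m)$ there.

By the lemmas of Poincar\'e and Dolbeault, $i \partial \bar\partial$ maps the Fr\'echet space of smooth real
functions on $B(0, 2/3)$ onto that of smooth closed real $(1,1)$-forms. The open mapping theorem gives a smooth
real function $Q$ such that $\partial \bar\partial Q = \partial \bar\partial P$ and $|Q| \lesssim m$ on
$B(0, 1/2)$. Then $h = P - Q$ is pluriharmonic, and $u - h = G + Q$. \qed

\section{Littlewood's principle in the ball}\label{Littlewood}

B.~MacCluer (\cite{Mac}) showed that $C_\phi$ is bounded on $H^p$ exactly when $m_\phi$ is a Carleson measure.
The embedding theorem (\cite{Hor}) then controls $\int u^p\, dm_\phi$ for psh functions $u \geq 0$ and $p > 1$.
For general Carleson measures this is false when $p = 1$: in the disk, length on $[0, 1)$ is a Carleson measure,
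and it does not integrate the Poisson kernel at $1$. Yet $p = 1$ is the case needed for zero sets and for the
Nevanlinna class $\mathcal N$, which consists of the holomorphic $f$ such that $\log^+ |f|$ has bounded means. In
the disk one uses harmonic majorants instead. In the ball, composition does not preserve harmonicity, and
Theorem~\ref{th domination} takes their place.

\begin{theorem}\label{th Littlewood}
For a symbol $\phi$, the following conditions are equivalent:
\begin{itemize}
\item[$a)$] $C_\phi \colon H^p (\B) \to H^p (\B')$ is bounded for one, or for every, $p \in (0, \infty)$;
\item[$b)$] $N_\phi (w) = O \big((1 - |w|)^n\big)$ as $|w| \to 1$;
\item[$c)$] there is $K$ such that $N_\phi (V) \leq K\, N(V)$ for every divisor $V$ with $0 \notin V$;
\item[$d)$] there is $K$ such that $N_\phi (u) \leq K\, N(u)$ for every psh function $u$ with $u(0) > -\infty$;
\item[$e)$] $f \circ \phi \in \mathcal N (\B')$ for every $f \in \mathcal N (\B)$;
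\item[$f)$] $\phi^{-1} (V)$ satisfies the Blaschke condition whenever $V$ does and $0 \notin V$;
\item[$g)$] there is a bounded positive operator $P \colon L^1 (\Sp) \to L^1 (\Sp')$ such that
$P f^\ast = (f \circ \phi)^\ast$ for every $f \in H^1 (\B)$.
\end{itemize}
In $c)$ and $d)$, one can take $K = 1 + C \sup \tau_\phi$, where $C$ depends only on $n$.
\end{theorem}

We shall need an upper bound for $N_\phi$. For the disk and $k = 2$, it is due to J.~S.~Choa and H.~O.~Kim
(\cite{CK}); a sharper one-variable estimate is in \cite{LLQR-N}.

\begin{lemma}\label{Weierstrass}
For every integer $k \geq 2$ and every $w \in \B$ with $|w| \geq 1/2$:
\[
N_\phi (w) \leq C_k \int_{\overline\B} \bigg( \frac{1 - |w|^2}{|1 - \scal{z}{w}|} \bigg)^k dm_\phi (z) \,.
\]
In particular, taking $k = 2n$:
\begin{equation}\label{Berezin}
\tau_\phi (w) \lesssim \int_{\overline\B} |k_w|^2 \, dm_\phi = \| k_w \circ \phi \|_2^2 \,.
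\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $t(z) = (1 - |w|^2)/(1 - \scal{z}{w})$, and let
$E(t) = (1 - t) \exp \big(\sum_{j < k} t^j / j\big)$ be the Weierstrass factor. One has
$\log |E(t)| \leq C_k |t|^k$ for all $t$, and $\big| \log |E(t)| \big| \leq C_k |t|^k$ for $|t| \leq 3/4$. The
divisor of $E \circ t$ is $H_w$, and $t(0) = 1 - |w|^2 \leq 3/4$. Hence:
\[
N_\phi (w) = N_\phi (\log |E \circ t|) \leq C_k \int |t|^k \, dm_\phi + C_k\, t(0)^k \,.
\]
Since $|t| \geq t(0)/2$ on $\overline\B$, the last term can be absorbed in the integral. \qed
\medskip

\noindent{\bf Proof of Theorem~\ref{th Littlewood}.} 1) If $C_\phi$ is bounded on some $H^p$, we test it on the
unit vectors $k_w^{2/p}$, and \eqref{Berezin} gives $b)$. If $b)$ holds, $\tau_\phi$ is bounded, and \eqref{main}
and \eqref{Green} give $d)$, with the stated constant. Applying $d)$ to $|f|^p$, to $\log |f|$ and to
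$\log^+ |f|$, we get $a)$ for every $p$, $c)$ and $e)$. It is clear that $c)$ implies $f)$, and that $g)$ implies
$a)$ for $p = 1$.
\smallskip

2) Assume $e)$, and let $g \in H^1 (\B)$. The four functions $\e^{\pm g}$, $\e^{\pm i g}$ are in $\mathcal N$.
Hence the positive and negative parts of $\Re (g \circ \phi)$ and $\Im (g \circ \phi)$ have bounded means, that
is, $g \circ \phi \in H^1 (\B')$. The closed graph theorem gives $a)$ for $p = 1$.
\smallskip

3) Assume that $b)$ fails. There are points $w_j$, with $1/2 \leq |w_j| \to 1$, such that
$\tau_\phi (w_j) \geq 4^j$. By \eqref{scalar}, $N(w_j) \leq 4^{-j}$, so we can find integers $l_j$ with
$2^{-j} \leq l_j N(w_j) \leq 2^{1 - j}$. The sum $V = \sum l_j H_{w_j}$ is locally finite in $\B$. By
\eqref{counting}, $N(V) < \infty$ and $N_\phi (V) \geq \sum 2^j = \infty$. So $f)$ fails.
\smallskip

4) It remains to see that $d)$ implies $g)$. We use the dilation theorem of balayage theory (\cite{Meyer},
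Chapter~XI). Let $X$ be a compact metric space, and let $\mathcal S$ be a convex cone of continuous real functions
on $X$, containing the constants and stable under maxima. Let $\mu$, $\mu'$ be probability measures with
$\int u\, d\mu \leq \int u\, d\mu'$ for all $u \in \mathcal S$. The theorem gives a measurable family of
probability measures $(\kappa_z)_{z \in X}$ such that $\mu' = \int \kappa_z \, d\mu (z)$, and such that
$u(z) \leq \int u\, d\kappa_z$ for all $z \in X$ and $u \in \mathcal S$.

We take $X = \overline\B$, and for $\mathcal S$ the continuous functions which are psh in $\B$. We may assume that
$K \geq 1$ in $d)$. Then $d)$ shows that the hypothesis holds for $\mu' = \sigma$ and
$\mu = K^{-1} m_\phi + (1 - K^{-1})\, \delta_0$. Since $\int \kappa_z \, dm_\phi (z) \leq K \sigma$, the formula
\[
PF (\zeta) = \int F \, d\kappa_{\phi^\ast (\zeta)}
\]
defines a positive operator from $L^1 (\Sp)$ into $L^1 (\Sp')$, of norm at most $K$. If $f$ is a polynomial, then
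$\pm \Re f$ and $\pm \Im f$ are in $\mathcal S$, so $P f = f \circ \phi^\ast$. As $C_\phi$ is bounded on $H^1$,
$g)$ follows by density. \qed
\medskip

\noindent{\bf Remarks.} 1) The equivalence of $a)$ and $b)$ alone could also be obtained from MacCluer's
criterion, by applying the results of \cite{LLQR-N} to the slices of the scalar functions $\scal{\phi}{\eta}$. The
main point of the theorem is the passage from hyperplanes to arbitrary divisors and psh functions.

2) Let $\phi (z) = (2 z_1 z_2, 0)$, in $\C^2$. Since $\sigma (|2\zeta_1 \zeta_2| > t) = \sqrt{1 - t^2}$, we have
$N_\phi \big((s, 0)\big) = \int_s^1 \sqrt{1 - t^2}\, dt/t \approx (1 - s)^{3/2}$ as $s \to 1$. We recover the
known fact that $C_\phi$ is unbounded. The divisor $\sum_{j \geq 1} 8^j \{z_1 = 1 - 4^{-j}\}$ satisfies the
Blaschke condition, and its pull-back does not.

\section{Essential norm and Schatten classes}\label{Schatten}

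For a self-map of $\D$, Shapiro (\cite{Shap}) proved that
$\| C_\phi \|_e^2 = \limsup_{|w| \to 1} \tau_\phi (w)$. Luecking and Zhu (\cite{LZ}) proved that $C_\phi \in S_p$
if and only if $\tau_\phi \in L^{p/2} (\lambda)$. With our definition of $\tau_\phi$, both criteria keep their form
in the ball. In this section and in the next one, $C_\phi$ acts from $H^2 (\B)$ into $H^2 (\B')$.

\begin{theorem}\label{th essential}
If $C_\phi$ is bounded, then, with constants depending only on $n$:
\[
\| C_\phi \|_e^2 \approx \limsup_{|w| \to 1} \frac{N_\phi (w)}{(1 - |w|)^n}
\approx \lim_{r \to 1} \ \sup_V \frac{N_\phi (V)}{N(V)} \,,
\]
where $V$ runs over the non-zero divisors which satisfy the Blaschke condition and do not meet $B(0, r)$. For any
symbol, $C_\phi$ is compact if and only if $N_\phi (w) = o \big((1 - |w|)^n\big)$ as $|w| \to 1$.
\end{theorem}

\noindent{\bf Proof.} Let $\ell = \limsup_{|w| \to 1} \tau_\phi (w)$; the middle quantity is $\approx \ell$. The
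kernels $k_w$ tend weakly to $0$ as $|w| \to 1$, so \eqref{Berezin} gives $\ell \lesssim \| C_\phi \|_e^2$. The
last quantity is at least $\ell$, since $H_w$ does not meet $B(0, |w|)$.

Conversely, let $\eps > 0$. Take $r_0 \in (1/4, 1)$ such that $\tau_\phi^\ast (y) \leq \ell + \eps$ for
$|y| \geq r_0$. By \eqref{main} and \eqref{Green}:
\[
N_\phi (u) \leq C (\ell + \eps)\, N(u) + e(u) + C\, (\sup \tau_\phi)\, \nu_u \big(B(0, r_0)\big) \,.
\]
If $u = \log |f|$, where $f$ has no zero in $B(0, r_0)$, the last two terms vanish. This bounds the last quantity.
If $u = |f|^2$, where $\| f \|_2 = 1$ and $f$ vanishes to order $k$ at $0$, these two terms tend to $0$ as
$k \to \infty$, uniformly in $f$. The functions vanishing to order $k$ form a subspace of finite codimension, so
$\| C_\phi \|_e^2 \leq C (\ell + \eps)$. The final assertion follows, with Theorem~\ref{th Littlewood}. \qed

\begin{theorem}\label{th Schatten}
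Let $0 < p < \infty$. Then $C_\phi$ is in the Schatten class $S_p$ if and only if:
\[
\int_{|w| \geq 1/2} \bigg( \frac{N_\phi (w)}{(1 - |w|)^n} \bigg)^{p/2} d\lambda (w) < \infty \,.
\]
\end{theorem}

As is done for the disk in \cite{LLQR}, we compare this condition with Luecking's criterion. The latter was
extended to the ball by J.~Pau and A.~Per\"al\"a (\cite{PP}). Let $\mu$ be a finite positive measure on $\B$, let
$Q_\mu$ be the operator on $H^2$ with quadratic form $\int |f|^2 d\mu$, and let $q > 0$. They proved that the
following are equivalent:
\begin{itemize}
\item[$(i)$] $Q_\mu \in S_q$;
\item[$(ii)$] $w \mapsto (1 - |w|^2)^{n + t} \int |1 - \scal{z}{w}|^{-2n - t} d\mu (z)$ is in $L^q (\lambda)$ for
every large enough $t$;
\item[$(iii)$] $b \mapsto (1 - |b|^2)^{-n} \mu \big(B(b, 1/2)\big)$ is in $L^q (\lambda)$.
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{th Schatten}.} Let $q = p/2$. The condition of the theorem means that
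$\tau_\phi \in L^q (\lambda)$.

Observe first that $\int_\Sp |k_{s\zeta} (z)|^2 d\sigma (\zeta) = 1$ for $z \in \Sp$ and $0 < s < 1$. Hence
$m_\phi (\Sp) \leq \sup_{|w| = s} \| C_\phi k_w \|_2^2$. So, if $C_\phi$ is compact, $m_\phi$ is carried by $\B$,
and $C_\phi^\ast C_\phi = Q_{m_\phi}$.
\smallskip

1) If $C_\phi \in S_p$, then $m_\phi$ satisfies $(ii)$. Lemma~\ref{Weierstrass}, with $k = 2n + t$ and $t$ a large
integer, gives $\tau_\phi \in L^q (\lambda)$.
\smallskip

2) Assume that $\tau_\phi \in L^q (\lambda)$. We shall prove below that:
\begin{equation}\label{submean}
\tau_\phi (w)^q \lesssim \int_{B(w, 1/2)} \tau_\phi^q \, d\lambda \,, \qquad |w| \geq 1/2 \,.
\end{equation}
It follows that $\tau_\phi (w) \to 0$ as $|w| \to 1$, so that $C_\phi$ is compact.

Let $\chi_1 \geq 0$ be smooth, equal to $1$ on $B(0, 1/2)$ and supported in $B(0, 3/4)$. For $b \in \B$, the Levi
form of $F = \chi_1 \circ \alpha_b$ is at most $C \beta$, and it vanishes outside $B(b, 3/4)$. By \eqref{R},
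Lemma~\ref{Crofton} applies with $M = C$ on $B(b, R)$ and $M = 0$ elsewhere. If $|b| > 3/4$, then $F(0) = 0$.
Letting $r$ tend to $1$ and using \eqref{sharp}, we get:
\[
m_\phi \big(B(b, 1/2)\big) \lesssim N_\phi^\sharp (b) \lesssim (1 - |b|^2)^n \, \tau_\phi^\ast (b) \,.
\]
By \eqref{submean}, there is $R' < 1$ such that
$\tau_\phi^\ast (b)^q \lesssim \int_{B(b, R')} \tau_\phi^q \, d\lambda$ for $|b|$ close to $1$. Integrating in $b$,
we obtain $(iii)$. Hence $C_\phi \in S_p$.
\smallskip

It remains to prove \eqref{submean}. Like \cite{LZ} and \cite{LLQR}, we use the inequality of Hardy--Littlewood
and Fefferman--Stein (\cite{FS}): if $\psi \geq 0$ is subharmonic in a Euclidean ball, the value of $\psi^q$ at the
center is at most a constant times its mean. For $r < 1$, the function
\[
a \mapsto \int_{\Sp'} \log |1 - \scal{a}{\phi (r\zeta)}| \, d\sigma (\zeta)
\]
is psh and non-negative on $\C^n$. For $|a| > 1$, it increases to $N_\phi (a/|a|^2)$ as $r \uparrow 1$.

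We may assume that $w = (s, 0, \ldots, 0)$, with $1/2 \leq s < 1$. Let $h = 1 - s$ and
$a(x) = (1/s + h x_1, \sqrt h\, x')$. For $|x| < \eps$, the point $w(x) = a(x)/|a(x)|^2$ satisfies:
\[
1 - |w(x)|^2 = 1 - s^2 + O(\eps h) \,, \qquad 1 - \scal{w(x)}{w} = 1 - s^2 + O(\eps h) \,.
\]
So, by \eqref{distance}, $w(x) \in B(w, 1/2)$ if $\eps$ is a small enough constant. The map $x \mapsto w(x)$ is
one-to-one, with real Jacobian $\approx h^{n+1}$. We apply the mean value inequality in the variable $x$, on
$\{|x| < \eps\}$, and let $r$ tend to $1$. This gives
$N_\phi (w)^q \lesssim \int_{B(w, 1/2)} N_\phi^q \, d\lambda$, where only points with
$N \approx (1 - s)^n$ are used in the integral, and \eqref{submean} follows. \qed

\section{Composition operators with closed range}\label{closed}

In the disk, $C_\phi$ has closed range, for non-constant $\phi$, if and only if the mean of $N_\phi$ over each
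Carleson window of size $h$ is at least $c\, h$ (\cite{LLQR}, Theorem~5.1; see also \cite{Zor}). Reverse Carleson
measures were studied further in \cite{HMNO} and, in the ball, in \cite{Dou}. Here is a criterion in terms of
hyperplanes. It is a criterion for closed range as soon as $C_\phi$ is one-to-one, for instance when $\phi (\B')$
has an interior point.

\begin{theorem}
Assume that $C_\phi$ is bounded. Then it is bounded below if and only if there are $c > 0$ and $r < 1$ such that
every ball $B(w, r)$, $w \in \B$, contains a point $y \neq 0$ with $N_\phi (y) \geq c\, (1 - |y|)^n$.
\end{theorem}

\noindent{\bf Proof.} 1) Assume that $C_\phi$ is bounded below. Since $r$ may be increased, it is enough to treat
the points $w$ close to $\Sp$. Let $u = |k_w|^2$. Then $\| C_\phi k_w \|_2^2 = N_\phi (u) + u(0)$, and
$e(u) + u(0) \to 0$ as $|w| \to 1$. So, by \eqref{main}, there is $c_0 > 0$ such that, for $|w|$ close to $1$:
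\begin{equation}\label{lower}
\int_\B \tau_\phi^\ast (y)\, (1 - |y|^2)^n \, d\nu_u (y) \geq c_0 \,.
\end{equation}
Now:
\[
\widetilde\Delta u (y) = 4 n^2 |k_w (y)|^2 (1 - |y|^2)\, \frac{|w|^2 - |\scal{y}{w}|^2}{|1 - \scal{y}{w}|^2}
\leq 8 n^2 |k_w (y)|^2 \, \frac{1 - |y|^2}{|1 - \scal{y}{w}|} \,.
\]
If $y = \alpha_w (x)$, then $(1 - |y|^2)^n |k_w (y)|^2 = (1 - |x|^2)^n$, and the last fraction is equal to
$(1 - |x|^2)/|1 - \scal{x}{w}|$. In the variable $x$, the measure $(1 - |y|^2)^n d\nu_u (y)$ is therefore at most
$8 n^2 |1 - \scal{x}{w}|^{-1} dv(x)$. These densities are bounded in $L^{3/2} (v)$, and $\tau_\phi^\ast$ is
bounded. Hence there is $r_1 < 1$, independent of $w$, such that the set $\{|x| \geq r_1\}$ contributes less than
$c_0/2$ to \eqref{lower}. It follows that $\sup_{B(w, r_1)} \tau_\phi^\ast$ is bounded below by a positive constant,
and this gives the condition.
\smallskip

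2) Conversely, assume the condition. For $|w|$ close to $1$ and $y$ as in the statement, \eqref{Berezin} gives:
\[
\int |k_w|^2 \, dm_\phi \approx \int |k_y|^2 \, dm_\phi \gtrsim c \,.
\]
So the first integral is at least some $c' > 0$. We average this inequality, as in \cite{HMNO}. Let $F \geq 0$ be
continuous on $\Sp$, and let $\mathcal P F$ be its Poisson--Szeg\H{o} integral. For $z \in \overline\B$:
\[
\int_\Sp F(\zeta)\, |k_{s\zeta} (z)|^2 \, d\sigma (\zeta)
= \Big( \frac{1 - s^2}{1 - s^2 |z|^2} \Big)^n \mathcal P F (sz) \,.
\]
As $s \to 1$, this tends boundedly to $F(z)$ on $\Sp$ and to $0$ in $\B$. Hence
$\int_\Sp F\, dm_\phi \geq c' \int_\Sp F\, d\sigma$. With $F = |f|^2$, we get
$\| f \circ \phi \|_2^2 \geq c' \| f \|_2^2$ for polynomials $f$, and then for every $f \in H^2$. \qed

\section{Strongly pseudoconvex domains}\label{spc}

Let now $\Omega \subseteq \C^n$ be a bounded strongly pseudoconvex domain with $C^\infty$ boundary. Let $\Omega'$
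be any bounded domain with $C^\infty$ boundary, in a space of any dimension. On both domains, $f \in H^p$
(resp. $f \in \mathcal N$) means that $|f|^p$ (resp. $\log^+ |f|$) has a harmonic majorant. A divisor satisfies the
Blaschke condition if the distance to the boundary is integrable on it.

Let $G$ and $G'$ be the Green functions of the Laplacian on $\Omega$ and $\Omega'$. Away from the pole, they are
comparable to the distance to the boundary. A closed positive $(1,1)$-current $\theta$ is locally $dd^c u$, with
$u$ psh. We write $\tr \theta$ for the measure locally equal to $\Delta u$, and $\phi^\ast \theta$ for the current
locally equal to $dd^c (u \circ \phi)$.

\begin{theorem}\label{th spc}
For a holomorphic map $\phi \colon \Omega' \to \Omega$, the following conditions are equivalent:
\begin{itemize}
\item[$a)$] $C_\phi \colon H^p (\Omega) \to H^p (\Omega')$ is bounded for one, or for every, $p \in (0, \infty)$;
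\item[$b)$] for every $o \in \Omega'$, there is $K$ such that
\[
\int_{\Omega'} G'(o, \cdot)\ \tr \phi^\ast \theta \leq K \int_\Omega G \big(\phi (o), \cdot\big)\ \tr \theta
\]
for every closed positive $(1,1)$-current $\theta$ on $\Omega$ whose local potentials are finite at $\phi (o)$;
\item[$c)$] $f \circ \phi \in \mathcal N (\Omega')$ for every $f \in \mathcal N (\Omega)$;
\item[$d)$] if a divisor $V$ of $\Omega$ satisfies the Blaschke condition and does not contain $\phi (\Omega')$,
then $\phi^{-1} (V)$ satisfies the Blaschke condition.
\end{itemize}
\end{theorem}

We first recall the standard geometry of $\Omega$. Write $\Omega = \{\rho < 0\}$, where $\rho$ is a smooth defining
function, strictly psh near $\overline\Omega$, and set $\delta = -\rho$. For $\zeta \in \partial\Omega$, let
\[
F_\zeta (z) = -2 \sum \rho_j (\zeta) (z_j - \zeta_j) - \sum \rho_{jk} (\zeta) (z_j - \zeta_j)(z_k - \zeta_k)
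\]
be the Levi polynomial. By Taylor's formula, there are $c, c_0 > 0$ such that:
\begin{equation}\label{Levi polynomial}
\Re F_\zeta (z) \geq \delta (z) + c\, |z - \zeta|^2 \qquad \text{for } z \in \Omega,\ |z - \zeta| \leq c_0 \,.
\end{equation}
The Carleson windows are $Q(\zeta, h) = \{z \in \Omega \,;\ |z - \zeta| < c_0,\ |F_\zeta (z)| \leq h\}$. If
$\int |f|^p d\mu \leq C \| f \|_p^p$ on $H^p (\Omega)$, then $\mu \big(Q(\zeta, h)\big) \leq C' h^n$, where $C'$
depends on $\mu$ only through $C$. This is the easy half of the Carleson--H\"ormander theorem (\cite{Hor}).

The role of the Bergman metric is played by:
\[
\beta (z; \xi) = L(-\log \delta)(z; \xi)
= \frac{L\rho (z; \xi)}{\delta (z)} + \frac{|\partial\rho (z) \cdot \xi|^2}{\delta (z)^2} \,.
\]
For $a \in \Omega$, choose a linear map $T_a$ with $\beta (a; T_a x) = \eps^2 |x|^2$, and set
$\Phi_a (x) = a + T_a x$. Fix $\eps > 0$ small enough. Taylor's formula shows that $\Phi_a (\B) \subseteq \Omega$,
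and that $\delta \approx \delta (a)$ and $\beta \approx \beta (a; \cdot)$ on $\Phi_a (\B)$. Two such ellipsoids
which meet are therefore comparable. The usual maximal packing argument then gives points $a_j$ such that, with
$\Phi_j = \Phi_{a_j}$, the sets $\Phi_j (\frac18 \B)$ cover $\Omega$, while the sets $\Phi_j (\B)$ form a locally
finite family with bounded overlap. There is a smooth partition of unity $(\chi_j)$, with $\chi_j \geq 0$ supported
in $\Phi_j (\frac14 \B)$, such that the functions $\chi_j \circ \Phi_i$ are uniformly bounded in $C^2 (\B)$.

The averages of hyperplanes will be replaced by the following functions.

\begin{lemma}\label{bumps}
There are uniformly bounded continuous psh functions $\psi_j \geq 0$ on $\Omega$ such that
$L\psi_j \gtrsim \beta$ on $\Phi_j (\B)$. Except for finitely many $j$, the function $\psi_j$ vanishes outside a
window $Q \big(\zeta_j, C \delta (a_j)\big)$.
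\end{lemma}

\noindent{\bf Proof of Theorem~\ref{th spc}.} Let $(\Omega'_k)$ be a smooth exhaustion of $\Omega'$. Let $\mu_k$ be
the image by $\phi$ of the harmonic measure of $\Omega'_k$ at $o$. For $u$ psh on $\Omega$ and finite at
$\phi (o)$, Green's formula gives:
\begin{equation}\label{Riesz}
\int_{\Omega'} G'(o, \cdot)\, \Delta (u \circ \phi) = \lim_{k \to \infty} \int u\, d\mu_k - u \big(\phi (o)\big) \,,
\end{equation}
and the limit is increasing. We introduce the condition:
\begin{equation}\label{W}
\limsup_{k \to \infty} \mu_k \big(Q(\zeta, h)\big) \leq C h^n \qquad
\text{for all } \zeta \in \partial\Omega \text{ and } h > 0 \,.
\end{equation}
By Harnack's inequality, it does not depend on the choice of $o$.
\smallskip

1) If $a)$ holds for one $p$, then $\int |f|^p d\mu_k \leq C \| f \|_p^p$ for all $k$, and \eqref{W} follows.
Condition $b)$, applied to $dd^c |f|^p$ and to $dd^c \log^+ |f|$, gives $a)$ for every $p$, and $c)$. Applied to
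the current of $V$, with $\phi (o) \notin V$, it gives $d)$. That $c)$ implies $a)$ for $p = 1$ is proved as in
Theorem~\ref{th Littlewood}. So we have to show that \eqref{W} implies $b)$, and that $d)$ implies \eqref{W}.
\smallskip

2) Assume \eqref{W}. Let $\theta$ be as in $b)$, and set $I = \int G \big(\phi (o), \cdot\big)\, \tr \theta$. We may
assume that $I < \infty$. The constants below do not depend on $\theta$.

Let $u_j$ be a potential of $\theta$ on $\Phi_j (\B)$, and let $m_j$ be the mass of $\Delta (u_j \circ \Phi_j)$ on
$\frac34 \B$. We claim that:
\begin{equation}\label{Malliavin}
\sum_j \delta (a_j)^n \, m_j \lesssim I \,.
\end{equation}
This is Malliavin's estimate (see \cite{Skoda}); let us recall the argument. Let $\omega = dd^c (-\log \delta)$.
By bounded overlap, the sum is $\lesssim \int \delta^n \theta \wedge \omega^{n-1}$. Moreover:
\[
\delta^n \omega^{n-1} = \delta\, (dd^c \rho)^{n-1} + (n - 1)\, d\rho \wedge d^c \rho \wedge (dd^c \rho)^{n-2} \,.
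\]
For $n \geq 2$, let $\Theta = \theta \wedge (dd^c \rho)^{n-2}$. Let $\gamma$ be a smooth function which vanishes
near $0$, with $0 \leq \gamma'' \leq 1$. Since $\Theta$ is closed, $\int \Theta \wedge dd^c [\gamma (\delta)] = 0$,
that is:
\[
\int \gamma'' (\delta)\, \Theta \wedge d\rho \wedge d^c \rho = \int \gamma' (\delta)\, \Theta \wedge dd^c \rho
\leq \int \delta\, \Theta \wedge dd^c \rho \,.
\]
Letting $\gamma''$ increase to $1$, we get
$\int \delta^n \theta \wedge \omega^{n-1} \lesssim \int \delta\, \tr \theta \lesssim I$, which proves the claim.

By Lemma~\ref{local}, after subtracting a pluriharmonic function from $u_j$ on $\Phi_j (\frac23 \B)$, we may assume
that:
\begin{equation}\label{normalized}
\int_{\frac12 \B} |u_j \circ \Phi_j| \, dv \lesssim m_j \,.
\end{equation}
By the sub-mean value inequality, $u_j \leq C_0 m_j$ on $\Phi_j (\frac14 \B)$. Hence the function
\[
Y = \sum_j \chi_j \, (C_0 m_j - u_j)
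\]
is non-negative on $\Omega$.

Let $z \in \Omega$, let $J(z)$ be the set of those $j$ for which $z \in {\rm supp}\, \chi_j$, and let
$i \in J(z)$. Near $z$, we have:
\[
u_i + Y = \sum_{j \in J(z)} \chi_j \, (C_0 m_j + u_i - u_j) \,.
\]
The function $(u_i - u_j) \circ \Phi_i$ is pluriharmonic on a ball of fixed radius around $\Phi_i^{-1} (z)$. By
\eqref{normalized}, its $L^1$ norm on this ball is $\lesssim m_i + m_j$. The same bound then holds at the center
for its derivatives of order at most $2$. So $u_i + Y$ is smooth near $z$, and:
\[
L(u_i + Y)(z; \xi) \lesssim \sum_{j \in J(z)} m_j \, \beta (z; \xi) \,.
\]

Let $U = C_1 \sum_j m_j \psi_j$; this sum is locally finite, by \eqref{Levi polynomial}. If $C_1$ is large enough,
Lemma~\ref{bumps} shows that $U - Y - u_i$ is psh near $z$. In other words, $W = U - Y$ is a psh function on the
whole of $\Omega$, and:
\[
dd^c W \geq \theta \,, \qquad -Y \leq W \leq U \,.
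\]
Now \eqref{Riesz}, \eqref{W} and \eqref{Malliavin} give:
\begin{align*}
\int G'(o, \cdot)\ \tr \phi^\ast \theta
& \leq \lim_{k \to \infty} \int W \, d\mu_k - W \big(\phi (o)\big) \\
& \leq C_1 \sum_j m_j \lim_{k \to \infty} \int \psi_j \, d\mu_k + Y \big(\phi (o)\big)
\lesssim I + Y \big(\phi (o)\big) \,.
\end{align*}

Finally, only the finitely many $j \in J \big(\phi (o)\big)$ contribute to $Y \big(\phi (o)\big)$, and for them
$m_j \lesssim I$. The mean of $u_j$ on a fixed small ball around $\phi (o)$ is $O(m_j)$, by \eqref{normalized}. By
Green's formula, this mean exceeds $u_j \big(\phi (o)\big)$ by $O(I)$ at most. Thus
$Y \big(\phi (o)\big) \lesssim I$, and $b)$ is proved.
\smallskip

3) Assume $d)$. For $h$ small and $|s| \leq 2h$, let $V_{\zeta, s}$ be the divisor of $F_\zeta - s$ in
$\Omega \cap \{|z - \zeta| < c_0\}$. By \eqref{Levi polynomial}, it lies in
$\{\delta \leq 2h,\ |z - \zeta|^2 \leq 2h/c\}$. It is therefore a divisor of $\Omega$, and it avoids $\phi (o)$. Its
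area is $O(h^{n-1})$, since $dF_\zeta (\zeta) \neq 0$. Hence $\int_{V_{\zeta, s}} \delta \lesssim h^n$.

Write $N'(V) = \int G'(o, \cdot)\, \tr \phi^\ast [V]$. We claim that $N'(V_{\zeta, s}) \leq C h^n$, uniformly, for
$h$ small enough. If not, there are such divisors $V_j$, with $h_j \leq 2^{-j}$ and $N'(V_j) \geq 4^j h_j^n$.
Choose integers $l_j$ with $2^{-j} \leq l_j h_j^n \leq 2^{1 - j}$. Then $V = \sum l_j V_j$ is a divisor which avoids
$\phi (o)$ and satisfies the Blaschke condition, whereas $N'(V) = \infty$. This contradicts $d)$.

Let $\chi \geq 0$ be smooth on $\C$, equal to $1$ on $\overline\D$ and supported in $2\D$. For small $h$, the
function $\chi (F_\zeta / h)$, extended by $0$ outside $\{|z - \zeta| < c_0\}$, is smooth on $\Omega$ and vanishes
at $\phi (o)$. Since $\chi (x) = \frac12 \int \log |x - s|\, \Delta\chi (s)\, dA(s)$, its $dd^c$ is a constant
multiple of $\int [V_{\zeta, hs}]\, \Delta\chi (s)\, dA(s)$. The Green function of $\Omega'_k$ is at most $G'$, so
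Green's formula in $\Omega'_k$ gives:
\[
\mu_k \big(Q(\zeta, h)\big) \leq \int \chi (F_\zeta / h)\, d\mu_k
\lesssim \sup_{|s| \leq 2h} N'(V_{\zeta, s}) \lesssim h^n \,.
\]
This is \eqref{W} for small $h$. For the other values of $h$, \eqref{W} is trivial. \qed
\medskip

\noindent{\bf Proof of Lemma~\ref{bumps}.} For the finitely many $a_j$ in a given compact subset of $\Omega$, we
take $\psi_j = |z|^2$. We may thus assume that $h = \delta (a_j)$ is small. Let $\zeta$ be the boundary point
nearest to $a_j$. On $\Omega \cap \{|z - \zeta| < c_0\}$, set $q = h + F_\zeta$ and:
\[
\Gamma = (\Gamma_0, \Gamma') \,, \qquad \Gamma_0 = \frac{h}{q} \,, \qquad
\Gamma' = \Gamma_0 \, \frac{z - \zeta}{\sqrt h} \,.
\]
By \eqref{Levi polynomial}, $|q| \geq h + c\, |z - \zeta|^2$. So $\Gamma$ is holomorphic, and
$|\Gamma|^2 \leq C h/|q| \leq C$. On $\Phi_j (\B)$, one has $|z - \zeta| \lesssim \sqrt h$ and $|q| \approx h$;
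hence $|\Gamma|^2 \geq 2\kappa$ there, for some constant $\kappa > 0$.

The psh function $\psi_j = (|\Gamma|^2 - \kappa)^+$ vanishes where $|q| \geq C h/\kappa$. As $h$ is small, it
extends by $0$ to a psh function on $\Omega$, which vanishes outside a window of size $O(h)$.

On $\Phi_j (\B)$, we have $L\psi_j (z; \xi) = |d\Gamma \cdot \xi|^2$. Moreover,
$|d\Gamma_0 \cdot \xi| \approx |dF_\zeta \cdot \xi|/h$, and
\[
d\Gamma' \cdot \xi = \Gamma_0 \, \frac{\xi}{\sqrt h} + (d\Gamma_0 \cdot \xi)\, \frac{z - \zeta}{\sqrt h} \,.
\]
Hence $|dF_\zeta \cdot \xi|/h + |\xi|/\sqrt h \lesssim |d\Gamma \cdot \xi|$. Since
$|dF_\zeta (z) \cdot \xi + 2\, \partial\rho (z) \cdot \xi| \lesssim \sqrt h\, |\xi|$, we conclude that
$\beta (z; \xi) \lesssim L\psi_j (z; \xi)$. \qed

\end{document}
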